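\documentclass[11pt,twoside,reqno]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb,enumerate,cite}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\vv}{\mathbf{v}}
\newcommand{\uu}{\mathbf{u}}
\newcommand{\zz}{\mathbf{z}}
\newcommand{\yy}{\mathbf{y}}
\newcommand{\FF}{\mathbf{F}}
\newcommand{\xxi}{{\boldsymbol\xi}}
\newcommand{\nnu}{{\boldsymbol\nu}}
\newcommand{\ttau}{{\boldsymbol\tau}}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\Gint}{\Gamma^{\rm int}}
\DeclareMathOperator{\divg}{div}
\DeclareMathOperator{\curl}{curl}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[A Short Proof of the Low Regularity of Riemann Solutions]
{A Short Proof of the Low Regularity\\ of Self-Similar Riemann Solutions with Shocks\\
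for the Isentropic Euler System}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Low regularity, self-similar solution, Riemann problem, transonic shock,
shock reflection, vorticity, one-sided mollification.}

\begin{abstract}
This paper is concerned with a theorem of Chen, Feldman, and Xiang on two-dimensional
Riemann problems for the isentropic Euler system: behind a curved shock, the velocity of a
self-similar solution of admissible structure cannot belong to $H^1$ of the subsonic domain.
We give a short and self-contained proof, under fewer hypotheses.
It consists in testing the conservation law of mass with a non-negative function of the
specific vorticity, mollified from inside the domain.
The mass flux has one sign on the whole boundary, so that walls, corners, and sonic arcs
require no separate analysis.
The solution is neither extended nor regularized, and only one commutator appears.
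\end{abstract}

\maketitle

\section{Introduction}

This paper is concerned with the regularity of self-similar solutions with shocks for the
two-dimensional isentropic Euler system. Such solutions are sought in the reflection and
diffraction of a plane shock by a wedge, in supersonic flow onto a ramp, and in the
interaction of four plane shocks. In each of these Riemann problems, the flow is expected to be
piecewise uniform outside a bounded subsonic domain $\Omega$, which the gas enters through
curved shocks and sonic arcs.

For potential flow, solutions of this form are known to exist; see
Chen-Feldman \cite{CF2010,CF2018} for regular shock reflection and
Elling-Liu \cite{EL2008} for the ramp. The velocity of these solutions is continuous
in $\Omega$.

The Euler system behaves differently, since a curved shock creates vorticity.
Let $\rho$ be the density, $\vv$ the pseudo-velocity, $\omega=\curl\vv$ the vorticity,
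and $X=\omega/\rho$ the specific vorticity. Smooth self-similar solutions satisfy
\begin{equation}\label{formal}
\divg(\rho\vv)=-2\rho,\qquad \vv\cdot\nabla X=X,\qquad\mbox{and hence}\qquad
\divg(\rho X^2\vv)=0 .
\end{equation}
Serre \cite{Serre2007} observed that the last identity cannot be integrated over $\Omega$
without contradiction: the quantity $\rho X^2$ flows in through the shock and has no way out.
He concluded formally that $\omega\notin L^2(\Omega)$.

Chen-Feldman-Xiang \cite{CFX} turned this observation into a theorem. They introduced a class
of solutions of admissible structure, covering the problems above, and proved that
$\vv\notin H^1(\Omega)$ in this class. To our knowledge, theirs is the only proof so far.
It establishes a renormalized vorticity equation up to the boundary. For this purpose, the
solution is reflected across the walls, the wedge vertex is cut out, and the test functions
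are split according to their supports. Both Euler equations are then mollified, and two error
terms are estimated. The vorticity on the shock is found by solving a $3\times3$ linear system.

Here we prove the same theorem more directly. The main point is that the renormalized
equation is not needed: an inequality suffices, and it follows from the conservation of mass.
If $\vv\in H^1(\Omega)$, then
\begin{equation}\label{intro-mass}
\int_\Omega\rho\,(2\phi-\vv\cdot\nabla\phi)\dd\xxi=\int_{\partial\Omega}\mu\,\phi\dd l
\qquad\mbox{for all smooth $\phi$},
\end{equation}
where the incoming mass flux $\mu$ is non-negative on all of $\partial\Omega$.
We take for $\phi$ a truncated square of a smooth approximation of $X$. Since $\phi\ge0$, the
whole boundary, except for a short arc of the shock, may be discarded \emph{before} passing to
the limit. Thus the approximation need not respect any boundary condition, and it can be obtained
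by averaging $X$ over small discs lying inside $\Omega$. The density and the velocity are
left untouched. On the remaining arc, the vorticity is read off from the tangential component
of the momentum equation. As a by-product, the subsonicity assumption of \cite{CFX} is removed,
and differentiability up to the boundary is required near one point only.

The ingredients have the following origins. Identity \eqref{formal} and its use are due to
Serre \cite{Serre2007}. From \cite{CFX} we take the framework, the plan of justifying
\eqref{formal} with truncated squares, and the remark that $\vv\in H^1$ implies $\rho\in H^1$.
The formula for the vorticity behind a shock goes back to Truesdell \cite{Truesdell1952}, and
its derivation from the tangential momentum equation to Hayes \cite{Hayes1957}.
The commutator argument is that of Friedrichs \cite{Friedrichs1944} and
DiPerna-Lions \cite{DL1989}. Mollifiers shifted into the domain were used in this connection by
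Blouza-Le Dret \cite{BL2001} and, for traces of solutions of transport equations, by
Mischler \cite{Mischler2000} and Boyer \cite{Boyer2005}. Our contribution is the short route to the
theorem through \eqref{intro-mass}. None of these works is used as a black box: the proof
relies only on textbook properties of Sobolev spaces on Lipschitz domains.

The rest of the paper is arranged as follows.
In \S 2, we recall the self-similar equations and the jump conditions.
In \S 3, we describe the class of solutions, and state and prove the main theorem,
Theorem \ref{main}.
In \S 4, we simplify the geometric criterion through which the theorem is applied to transonic
shock problems. Appendix \ref{app} contains the approximation lemma used in \S 3, with its proof.

\section{The Self-Similar Euler System and Weak Solutions with Shocks}

In this section, we fix the equations, the notion of solution, and the meaning of a shock.

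\subsection{The self-similar Euler system}
Let $\rho$ be the density, $\uu$ the velocity, and $p=\rho^\gamma/\gamma$ the pressure, with
$\gamma>1$. For a flow depending only on $\xxi=\mathbf{x}/t\in\R^2$, the isentropic Euler
system becomes, in terms of the pseudo-velocity $\vv=\uu-\xxi$,
\begin{align}
&\divg(\rho\vv)+2\rho=0,\label{mass}\\
&\divg(\rho\vv\otimes\vv)+3\rho\vv+\nabla p=0.\label{momentum}
\end{align}
A \emph{uniform state} is a solution for which $\rho>0$ and $\uu$ are constant. We write
$$
\vv^\perp=(-v_2,v_1),\qquad \omega=\curl\vv=\partial_1v_2-\partial_2v_1=\curl\uu,\qquad
h=\frac{\rho^{\gamma-1}-1}{\gamma-1}.
$$
The enthalpy $h$, viewed as a function of $p$, has derivative $1/\rho$.

\subsection{Weak solutions and the Rankine-Hugoniot conditions}
Throughout, $\Lambda$ is either $\R^2$ or an open sector with vertex at the origin and opening
less than $2\pi$.

\begin{definition}\label{def-weak}
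A pair $(\rho,\vv)\in L^\infty_{\rm loc}(\overline\Lambda)$ with $\rho\ge0$ is a weak solution in
$\Lambda$ with the slip boundary condition if \eqref{momentum} holds in
$\mathcal{D}'(\Lambda)$ and
\begin{equation}\label{weak-mass}
\int_\Lambda\rho\,(2\phi-\vv\cdot\nabla\phi)\dd\xxi=0
\qquad\mbox{for all $\phi\in C^\infty_{\rm c}(\R^2)$}.
\end{equation}
\end{definition}

The slip condition is expressed by allowing $\phi\neq0$ on $\partial\Lambda$.
Every entropy solution in the sense of \cite[Definition 2.2]{CFX} is such a weak solution.

Let $S\subset\Lambda$ be a $C^1$ curve with unit normal $\nnu$. Suppose that, on either side of
$S$, the solution is $C^1$ near $S$ and continuous up to $S$, with positive density. Then the
jumps across $S$ obey the Rankine-Hugoniot conditions
\begin{equation}\label{RH}
[m]=0,\qquad m[\vv]+[p]\nnu=\mathbf{0},\qquad\mbox{where $m:=\rho\,\vv\cdot\nnu$}.
\end{equation}
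As in \cite[\S 2.2]{CFX}, such a curve is called a \emph{shock} if the solution is discontinuous
across it and $m\ne0$. By \eqref{RH}, the tangential velocity is continuous across a shock, and
$[\rho]\neq0$.

\section{Low Regularity of Self-Similar Solutions with a Curved Shock}

In this section, we introduce the solutions of admissible structure and prove the main theorem.
On $\partial\Omega$, we denote by $\nnu$ the outer unit normal and by $\ttau=\nnu^\perp$ the
unit tangent. Boundary values are taken from $\Omega$.

\begin{definition}\label{def-adm}
A weak solution $(\rho,\vv)$ in the sense of {\rm Definition \ref{def-weak}} is of admissible
structure if the following conditions hold{\rm :}
\begin{enumerate}[\rm (i)]
\item There is a bounded Lipschitz domain $\Omega\subset\Lambda$ such that
$\Lambda\setminus\Omega$ is covered by the closures of finitely many open sets, in each of which
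$(\rho,\vv)$ is a uniform state.
\item The closure of $\Gint:=\partial\Omega\cap\Lambda$ consists of finitely many relatively
open $C^1$ arcs $\Gamma_1,\dots,\Gamma_N$ and their endpoints. On each arc, $\vv$ is continuous
from $\Omega$ and $\vv\cdot\nnu\le0$.
\item $\Gamma_1$ is a shock of class $C^2$, and $\vv\cdot\nnu<0$ on $\Gamma_1$.
\item At some point $\hat P\in\Gamma_1$, neither the curvature of $\Gamma_1$ nor
$\vv\cdot\ttau$ vanishes.
\end{enumerate}
\end{definition}

\begin{theorem}[Main Theorem]\label{main}
Let $(\rho,\vv)$ be of admissible structure. Suppose that
\begin{enumerate}[\rm (a)]
\item $(\rho,\vv)$ is $C^1$ in a neighborhood of $\hat P$ in $\overline\Omega${\rm ;}
\item $|\vv|\le C_0$ and $C_0^{-1}\le\rho\le C_0$ in $\Omega$, for some constant $C_0$.
\end{enumerate}
Then $\vv\notin H^1(\Omega)$.
\end{theorem}

\begin{remark}\label{compare}
{\rm Theorem \ref{main}} contains the main theorem of {\rm \cite{CFX}}, namely {\rm Theorem 3.2}
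there. Indeed, conditions {\rm (i)--(iv)} above are among those of
{\rm \cite[Definition 3.1]{CFX}}, and {\rm (b)} is assumption {\rm (ii)} of that theorem. Its
assumption {\rm (i)} gives $C^1$ regularity up to $\Gint$ away from the endpoints of the arcs.
This implies {\rm (a)}, since $\hat P$ may be moved slightly along $\Gamma_1$ if necessary.
Its assumption {\rm (iii)}, that the flow is subsonic on $\Gamma_1$, is not needed here.
Nor do we use the entropy inequality, the Lipschitz bound near $\Gint$, or any condition at the
wedge vertex.
\end{remark}

\begin{proof}[Proof of Theorem {\rm \ref{main}}]
The proof has four steps. The first is a local computation at $\hat P$. In the other three, we
assume that $\vv\in H^1(\Omega)$ and reach a contradiction.

\medskip
{\bf 1.} \emph{The vorticity does not vanish at $\hat P$.}
Let $S\subset\Gamma_1$ be a short open arc around $\hat P$, up to which $(\rho,\vv)$ is $C^1$
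from $\Omega$. On the outer side of $S$, the pair $(\rho,\uu)$ is continuous, and it takes only
finitely many values by Definition \ref{def-adm}(i). It is therefore a constant
$(\rho^-,\uu^-)$, with pressure $p^-$.

Let a prime denote the arclength derivative in the direction $\ttau$, and define the curvature
$\kappa$ by $\nnu'=\kappa\ttau$. By \eqref{RH}, on $S$,
$$
\uu=\uu^-+a\nnu,\qquad p=p^--ma,\qquad m=\rho^-(\uu^--\xxi)\cdot\nnu,
\qquad\mbox{where}\quad a:=m\Big(\frac1\rho-\frac1{\rho^-}\Big).
$$
Since $\xxi'=\ttau$ and $(\uu^--\xxi)\cdot\ttau=\vv\cdot\ttau$, differentiation gives
\begin{equation}\label{diff-RH}
\uu'=a'\nnu+a\kappa\ttau,\qquad p'=-m'a-ma',\qquad m'=\rho^-\kappa\,\vv\cdot\ttau .
\end{equation}
Near $S$ in $\overline\Omega$, equations \eqref{mass}--\eqref{momentum} yield
$\rho(\vv\cdot\nabla)\uu+\nabla p=0$. Because
$\ttau\cdot\partial_\nnu\uu=\omega+\nnu\cdot\uu'$, the tangential component of this equation
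is $m\omega+\rho\vv\cdot\uu'+p'=0$. We insert \eqref{diff-RH}. The terms $ma'$ cancel, leaving
$m\omega=a(\rho^--\rho)\kappa\,\vv\cdot\ttau$, that is,
\begin{equation}\label{jump}
\omega=\frac{(\rho-\rho^-)^2}{\rho\rho^-}\,\kappa\;\vv\cdot\ttau\qquad\mbox{on $S$}.
\end{equation}
Hence $X:=\omega/\rho$, which is continuous up to $S$, satisfies $X(\hat P)\neq0$.

\medskip
{\bf 2.} \emph{The equation for $X$.}
Assume from now on that $\vv\in H^1(\Omega)$, so that $X\in L^2(\Omega)$.
We use the product rule
\begin{equation}\label{product}
\divg(\varphi\FF)=\varphi\divg\FF+\FF\cdot\nabla\varphi
\qquad\mbox{for $\varphi\in H^1(\Omega)$ and $\FF,\,\divg\FF\in L^2(\Omega)$},
\end{equation}
which follows by approximating $\varphi$ in $H^1(\Omega)$ by smooth functions.
With $\FF=\rho\vv$ and $\varphi=v_1,v_2$, it turns \eqref{momentum} into
$$
\nabla p=-\rho\big((\vv\cdot\nabla)\vv+\vv\big)\in L^2(\Omega).
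$$
By (b), $\rho$, $1/\rho$, and $h$ are smooth functions of $p$ on a compact interval containing
its values, so they belong to $H^1(\Omega)$. Dividing by $\rho$ and using
$(\vv\cdot\nabla)\vv=\frac12\nabla|\vv|^2+\omega\vv^\perp$, we find that
$\omega\vv^\perp+\vv=-\nabla\big(h+\frac12|\vv|^2\big)$. The curl of this identity is
$$
\divg(\omega\vv)=-\omega\qquad\mbox{in $\mathcal{D}'(\Omega)$}.
$$
Now apply \eqref{product} with $\varphi=1/\rho$, first to $\FF=\rho\vv$ and then to
$\FF=\omega\vv$:
$$
\divg\vv=-2+\rho\vv\cdot\nabla(1/\rho),\qquad
\divg(X\vv)=-X+X\rho\vv\cdot\nabla(1/\rho).
$$
Therefore,
\begin{equation}\label{X-eq}
\divg(X\vv)=X+X\divg\vv\in L^1(\Omega).
\end{equation}

\medskip
{\bf 3.} \emph{No mass leaves $\Omega$.}
By Step 2 and (b), $\rho\vv\in H^1(\Omega)\cap L^\infty(\Omega)$. Let $\mu:=-\rho\vv\cdot\nnu$
on $\partial\Omega$, in the sense of traces. The divergence theorem and \eqref{mass} give
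\begin{equation}\label{green}
\int_\Omega\rho\,(2\phi-\vv\cdot\nabla\phi)\dd\xxi=\int_{\partial\Omega}\mu\,\phi\dd l
\qquad\mbox{for all $\phi\in C^\infty(\R^2)$}.
\end{equation}
By Definition \ref{def-adm}(ii)--(iii), $\mu\ge0$ a.e. on $\overline{\Gint}$ and $\mu>0$ on $S$.
Any other point of $\partial\Omega$ lies on $\partial\Lambda$, and is the center of a disc $B$
that avoids $\overline{\Gint}$ and for which $B\cap\Lambda$ is connected. The set $B\cap\Lambda$
meets $\Omega$ but not $\partial\Omega$, so it equals $B\cap\Omega$. Comparing \eqref{green} with
\eqref{weak-mass} for $\phi\in C^\infty_{\rm c}(B)$, we see that $\mu=0$ a.e. on
$B\cap\partial\Omega$. Thus $\mu\ge0$ a.e. on $\partial\Omega$.

\medskip
{\bf 4.} \emph{The contradiction.}
By \eqref{X-eq} and Lemma \ref{approx}, there are functions $X_\eps\in C^\infty(\R^2)$ such
that, as $\eps\to0$,
$$
X_\eps\to X\ \mbox{ in $L^2(\Omega)$},\qquad
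\vv\cdot\nabla X_\eps\to X\ \mbox{ in $L^1(\Omega)$},\qquad
X_\eps\to X\ \mbox{ pointwise on $S$}.
$$
Along a sequence, we also have $X_\eps\to X$ a.e. in $\Omega$.
Fix $\delta>0$ and set $f(s)=s^2/(1+\delta s^2)$. Take $\phi=f(X_\eps)$ in \eqref{green}.
Since $\mu\phi\ge0$, we may discard $\partial\Omega\setminus S$:
$$
\int_S\mu f(X_\eps)\dd l\le
\int_\Omega\rho\,\big(2f(X_\eps)-f'(X_\eps)\,\vv\cdot\nabla X_\eps\big)\dd\xxi .
$$
Both $f$ and $f'$ are bounded and continuous, so we can let $\eps\to0$ on both sides.
As $2f(s)-sf'(s)=2\delta s^4/(1+\delta s^2)^2$, the result is
\begin{equation}\label{final}
\int_S\frac{\mu X^2}{1+\delta X^2}\dd l\le
2\int_\Omega\rho X^2\,\frac{\delta X^2}{(1+\delta X^2)^2}\dd\xxi .
\end{equation}
Finally, let $\delta\to0$. The right-hand side tends to zero by dominated convergence, because
$\rho X^2\in L^1(\Omega)$. The left-hand side increases to $\int_S\mu X^2\dd l$, which is
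positive by Steps 1 and 3. This contradiction proves the theorem.
\end{proof}

\begin{remark}
Formula \eqref{jump} agrees with the classical one {\rm \cite{Truesdell1952,Hayes1957}}.
The corresponding expression in {\rm Step 5} of the proof in {\rm \cite{CFX}} differs from it by
a non-vanishing factor. This has no effect on either argument, since only $\omega(\hat P)\ne0$
is used.
\end{remark}

\section{Applications to Transonic Shock Problems}

In this section, we discuss condition (iv) of Definition \ref{def-adm}, which concerns the
unknown shape of the shock. The following lemma is not needed for Theorem \ref{main}. It shows
that the condition can fail in only two ways.

\begin{lemma}\label{criterion}
Suppose that {\rm (i)--(iii)} of {\rm Definition \ref{def-adm}} hold and that {\rm (iv)} fails.
Then either $\Gamma_1$ is a straight segment, or $\vv\cdot\ttau\equiv0$ on $\Gamma_1$. In the
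second case, $\Gamma_1$ is a circular arc.
\end{lemma}

\begin{proof}
As in Step 1 above, the outer state $(\rho^-,\uu^-)$ is locally constant along $\Gamma_1$, and
hence constant. The function $q:=\vv\cdot\ttau=(\uu^--\xxi)\cdot\ttau$ satisfies
$$
q'=-1-\kappa\,(\uu^--\xxi)\cdot\nnu,
$$
and $\kappa q\equiv0$ by assumption. At a zero of $\kappa$, we have $q'=-1$. Then $q\neq0$, and
so $\kappa=0$, in a punctured neighborhood of that point. The zero set of $\kappa$ is thus both
open and closed in $\Gamma_1$. If it is all of $\Gamma_1$, the shock is straight. If it is empty,
then $q\equiv0$, so that $|\xxi-\uu^-|$ is constant on $\Gamma_1$.
\end{proof}

In particular, (iv) holds if $\Gamma_1$ is not straight and $\vv\cdot\ttau$ has a non-zero limit
at one of its endpoints. This is the criterion of \cite[Lemma 4.1]{CFX}. It is applied in
\cite[\S\S 4.1--4.4]{CFX} to regular shock reflection, Prandtl reflection, Lighthill diffraction,
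and the four-shock Riemann problem. Theorem \ref{main} and Lemma \ref{criterion} can be
substituted there without further change. As in \cite{CFX}, the conclusion is a necessary
property of solutions with the given structure; nothing is asserted about their existence, or
about their regularity in $W^{1,r}(\Omega)$ for $r<2$.

\appendix
\section{Mollification from Inside the Domain}\label{app}

In this appendix, we prove the approximation lemma used in Step 4. It is a version up to the
boundary of the commutator lemma of \cite{Friedrichs1944,DL1989}; compare
\cite{BL2001,Boyer2005,Mischler2000}. No boundary condition is imposed on $\vv$ or $w$.

\begin{lemma}\label{approx}
Let $\Omega\subset\R^2$ be a bounded Lipschitz domain. Let $\vv\in H^1(\Omega;\R^2)$ and
$w\in L^2(\Omega)$ be such that $G:=\divg(w\vv)\in L^1(\Omega)$. Then there are
$w_\eps\in C^\infty(\R^2)$ such that, as $\eps\to0$,
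\begin{enumerate}[\rm (i)]
\item $w_\eps\to w$ in $L^2(\Omega)${\rm ;}
\item $w_\eps(P)\to\lim_{\Omega\ni\xxi\to P}w(\xxi)$ at every $P\in\partial\Omega$ where this
limit exists{\rm ;}
\item $\vv\cdot\nabla w_\eps\to G-w\divg\vv$ in $L^1(\Omega)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The proof has two steps.

\smallskip
{\bf 1.} \emph{Construction.}
We can cover $\overline\Omega$ by finitely many open sets $U_j$, and find closed discs $K_j$ and
$\eps_0>0$, such that
\begin{equation}\label{cone}
\xxi+\eps\zz\in\Omega\qquad\mbox{for all $\xxi\in U_j\cap\overline\Omega$,\ \ $\zz\in K_j$,\ \
$0<\eps<\eps_0$}.
\end{equation}
Indeed, where $\Omega$ lies above a graph with Lipschitz constant $L$, any disc in the cone
$\{z_2>L|z_1|\}$ will do, and near an interior point any disc will do.
Choose $\theta_j\in C^\infty_{\rm c}(U_j)$ with $\sum_j\theta_j=1$ near $\overline\Omega$, and
smooth kernels $\eta_j\ge0$ supported in $K_j$ with integral one. Extend $w$ and $G$ by zero,
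and set
$$
w^j_\eps(\xxi):=\int w(\xxi+\eps\zz)\,\eta_j(\zz)\dd\zz,\qquad
w_\eps:=\sum_j\theta_jw^j_\eps .
$$
Define $G^j_\eps$ in the same way as $w^j_\eps$. These functions are smooth. Moreover,
$w^j_\eps\to w$ in $L^2$ and $G^j_\eps\to G$ in $L^1$, by the continuity of translations. This
gives (i). Property (ii) holds because, by \eqref{cone}, $w^j_\eps(P)$ for $P\in U_j$ is an
average of $w$ over a disc in $\Omega$ that shrinks to $P$.

\smallskip
{\bf 2.} \emph{The commutator.}
Fix $j$, and let $D=U_j\cap\Omega$. For $\xxi\in D$, the function
$\yy\mapsto\eta_j((\yy-\xxi)/\eps)$ belongs to $C^\infty_{\rm c}(\Omega)$ by \eqref{cone}.
Testing $G=\divg(w\vv)$ with it, we obtain
$G^j_\eps(\xxi)=-\eps^{-1}\int(w\vv)(\xxi+\eps\zz)\cdot\nabla\eta_j(\zz)\dd\zz$.
Also, $\nabla w^j_\eps(\xxi)=-\eps^{-1}\int w(\xxi+\eps\zz)\nabla\eta_j(\zz)\dd\zz$. Hence,
\begin{equation}\label{comm}
\big(\vv\cdot\nabla w^j_\eps-G^j_\eps\big)(\xxi)
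=\int_{K_j}w(\xxi+\eps\zz)\,\frac{\vv(\xxi+\eps\zz)-\vv(\xxi)}{\eps}\cdot\nabla\eta_j(\zz)\dd\zz .
\end{equation}
By \eqref{cone}, the segment from $\xxi$ to $\xxi+\eps\zz$ lies in $\Omega$, so the difference
quotient equals $\int_0^1(\zz\cdot\nabla)\vv(\xxi+t\eps\zz)\dd t$ for a.e. $\xxi\in D$.
By the continuity of translations, it converges to $(\zz\cdot\nabla)\vv$ in $L^2(D)$, and
$w(\cdot+\eps\zz)$ converges to $w$ in $L^2(D)$, both uniformly in $\zz\in K_j$.
By the Cauchy-Schwarz inequality, \eqref{comm} then converges in $L^1(D)$ to
$$
w\sum_{k,l}\partial_kv_l\int z_k\,\partial_l\eta_j(\zz)\dd\zz=-w\divg\vv .
$$
Thus $\vv\cdot\nabla w^j_\eps\to G-w\divg\vv$ in $L^1(U_j\cap\Omega)$ for each $j$. It follows
that, in $L^1(\Omega)$,
$$
\vv\cdot\nabla w_\eps=\sum_j\theta_j\,\vv\cdot\nabla w^j_\eps+\sum_jw^j_\eps\,\vv\cdot\nabla\theta_j
\;\longrightarrow\;G-w\divg\vv+w\,\vv\cdot\nabla\sum_j\theta_j .
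$$
The last term vanishes in $\Omega$, which proves (iii).
\end{proof}

\end{document}
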